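\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Hypothesis}{Hypothesis}
\renewcommand{\theHypothesis}{\Alph{Hypothesis}}

\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem*{Notations}{Notations}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ci}{\mathscr{C}^\infty}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
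\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Properly hyperbolic equations by characteristics]
  {Properly hyperbolic equations\\ in one space variable\\
   by the method of characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the Cauchy Problem
\begin{align}
\LL\,u &= f(t,x), \label{E-eq}\\
\de_t^j u(0,x) &= \varphi_j(x), \qquad 0\le j\le m-1, \label{E-data}
\end{align}
in a strip $\cS=[0,T[\,\times\R$, for an operator of order $m\ge2$
with $\Ci$ coefficients,
\[
\LL=\PP(x;\de_t,\de_x)-\sum_{d=0}^{m-1}\RR_d(t,x;\de_t,\de_x),
\]
whose homogeneous parts have the symbols
\[
\PP(x;\tau,\xi)=\tau^m+\sum_{k=1}^m a_k(x)\,\tau^{m-k}\xi^k,
\qquad
\RR_d(t,x;\tau,\xi)=\sum_{k=0}^d r_{d,k}(t,x)\,\tau^{d-k}\xi^k .
\]
We give a short and elementary proof of the well-posedness theorem of
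Spagnolo and Taglialatela~\cite{ST2}.

\begin{Notations}
In passing from a symbol to an operator, the coefficients are placed on
the left of the derivatives. The variable $\xi$ is omitted when it equals~$1$.
The initial line is $\cS_0=\{t=0\}$, and open sets are understood
relative to~$\cS$.
\end{Notations}

As in~\cite{ST2}, the Problem is called \emph{locally well-posed} if every
open neighborhood $\cI$ of a point of $\cS_0$ contains an open set $\cI'$,
with $\cI'\cap\cS_0=\cI\cap\cS_0$, in which \eqref{E-eq}-\eqref{E-data} has
exactly one $\Ci$ solution for each choice of $f\in\Ci(\cI)$ and
$\varphi_j\in\Ci(\cI\cap\cS_0)$. It is \emph{globally well-posed} if this
holds with $\cI'=\cI=\cS$. The height $T$ of the strip is arbitrary.

\smallskip
Two assumptions concern the principal part.

\begin{Hypothesis}\label{H-A}
For each $x$, all the roots of $\PP(x;\tau)$ are real. We label them
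$\tau_1(x)\ge\dots\ge\tau_m(x)$.
\end{Hypothesis}

\begin{Hypothesis}\label{H-B}
For some $M>0$, and all $x\in\R$ and $j\ne l$,
\begin{equation}\label{E-CO}
\tau_j^2(x)+\tau_l^2(x)\le M\,\bigl(\tau_j(x)-\tau_l(x)\bigr)^2 .
\end{equation}
\end{Hypothesis}

Inequality~\eqref{E-CO} comes from the work of Colombini and
Orr\`u~\cite{CO} on time dependent coefficients. For coefficients depending
on~$x$, it was shown in~\cite{ST1} to give the well-posedness when all the
$\RR_d$ vanish. The assumption on the lower order terms rests on the
following notion.

\begin{Definition}
Let $\GG(x;\tau)$ be a polynomial in $\tau$ with constant leading coefficient
and real roots $\mu_1(x),\dots,\mu_n(x)$. A \emph{proper decomposition} of
$\RR(t,x;\tau)$ with respect to $\GG$ is an identity
\[
\RR(t,x;\tau)=\sum_{k=1}^n \ell_k(t,x)\prod_{j\ne k}\bigl(\tau-\mu_j(x)\bigr)
\]
in which the functions $\ell_k$ are bounded.
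\end{Definition}

\begin{Hypothesis}\label{H-C}
The operator is \emph{properly hyperbolic}: $\RR_d$ admits a proper
decomposition with respect to $\de_\tau^{m-1-d}\PP$ whenever $1\le d\le m-1$.
\end{Hypothesis}

This condition is due to Peyser~\cite{P}, who treated constant coefficients.
When only the principal part is constant, its sufficiency was obtained by
Dunn~\cite{D} and its necessity by Wakabayashi~\cite{W1}.
For a variable principal part one has:

\begin{Theorem}[Spagnolo and Taglialatela \cite{ST2}]\label{T-1}
Under Hypotheses~\ref{H-A}, \ref{H-B} and~\ref{H-C}, the Problem
\eqref{E-eq}-\eqref{E-data} is locally well-posed. It is globally well-posed
when, moreover, $a_1,\dots,a_m$ are bounded on~$\R$.
\end{Theorem}

\begin{Remark}
The statement in~\cite{ST2} also asks that the $r_{d,k}$ be bounded in the
strip, which we shall not need. Their smoothness is a standing assumption,
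there as here, and it cannot be dropped: if $\de_t^2u=r(x)u$ and $u(0,x)=1$,
then $r=\de_t^2u(0,\cdot)$.
\end{Remark}

\begin{Remark}
The proof in~\cite{ST2} is an $L^2$ energy estimate for a block system.
It uses the symmetrizers of Jannelli~\cite{J} for $\PP$ and for all its
$\tau$-derivatives, together with their properties established
in~\cite{ST1}. Hypothesis~\ref{H-B} has to be carried over to these
derivatives, and Hypothesis~\ref{H-C} to the differentiated equation, through
a series of lemmas on interlacing polynomials. Both are then checked for
Nuij's approximation~\cite{N}. The later work of Garetto~\cite{Ga}, on special
classes of equations in one or more space variables, also proceeds by
symmetrizers and Nuij's approximation.
None of these tools is needed below.
\end{Remark}

\textbf{Sketch of the proof of Theorem~\ref{T-1}.}

We replace $\PP(x;\tau)$ by $\Re\PP(x;\tau+i\e)$, which has simple real
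roots~(\S2). We then measure each coefficient of $\de_x^k$ against one scalar
weight $w_k(x)$; by Taylor's formula, a differentiation in $x$ turns $w_k$
into $w_{k-1}$~(\S3). In the characteristic variables the principal part
becomes an explicit diagonal system, whose coefficients are bounded thanks
to~\eqref{E-CO}. Integration along the characteristics gives a weighted
estimate in the sup norm, uniform in~$\e$~(\S4). Leibniz' rule extends it to
all the derivatives~(\S5), and we let $\e\to0$~(\S6).

Two results are quoted, and both are also used in~\cite{ST2}. One is the
classical solvability of strictly hyperbolic equations. The other is
Bron\v{s}te\u{\i}n's theorem, which serves only for Lemma~\ref{L-slow}.
It can be dispensed with: the optional~\S7 proves that Lemma directly.

\section{A strictly hyperbolic approximation}

Given $x_0\in\R$, $0<t_0<T$ and $c>0$, we call the triangle
\[
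\Delta=\bigl\{(t,x):\ t\ge0,\ |x-x_0|\le c\,(t_0-t)\bigr\}
\]
\emph{admissible} if the supremum of $\max_j|\tau_j(x)|$ on its base is less
than~$c$. We shall first solve the Problem in a fixed admissible triangle.

Take a real function $\kappa\in\Ci_0(\R)$ with $\kappa(x)=x$ near the base of
$\Delta$, and replace $x$ by $\kappa(x)$ in all the coefficients. The operator
is unchanged on~$\Delta$, and the three Hypotheses, being pointwise in~$x$,
are preserved. Thus we may suppose that \emph{the coefficients do not depend
on $x$ for large $|x|$}. Then each of their derivatives is bounded on
$[0,t_0]\times\R$, and the $\tau_j$ are bounded.

\begin{Notations}
The letter $C$ stands for constants which may depend on $\LL$, on $\Delta$ and
on the order of the derivatives involved. They never depend on the point
$(t,x)\in[0,t_0]\times\R$, on the function $u$, or on the parameters $\e$
and~$h$ introduced below.
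\end{Notations}

For $0<\e\le1$ put $\LL_\e:=\PP_\e-\sum_d\RR_d$, where
\[
\PP_\e(x;\tau,\xi)
 :=\frac{\PP(x;\tau+i\e\xi,\xi)+\PP(x;\tau-i\e\xi,\xi)}{2}
 =\tau^m+\sum_{k=1}^m a_{k,\e}(x)\,\tau^{m-k}\xi^k .
\]
Each $a_{k,\e}$ is a linear combination of $1,a_1,\dots,a_k$ whose
coefficients are polynomials in~$\e$. Hence every derivative
$\de_x^q a_{k,\e}$ is bounded uniformly in~$\e$, and tends uniformly to
$\de_x^q a_k$ as $\e\to0$.

\begin{Lemma}\label{L-roots}
The polynomial $\PP_\e(x;\tau)$ has real simple roots
$\lambda_1>\dots>\lambda_m$, which are smooth functions of $x$ and satisfy
\begin{align}
|\lambda_j-\tau_j|&\le C\e, \label{E-near}\\
\e+|\lambda_j|+|\tau_l|&\le C\,|\lambda_j-\lambda_l|,\qquad j\ne l.
\label{E-gap}
\end{align}
\end{Lemma}

\begin{proof}
For real $\tau$ we have
$\PP_\e(x;\tau)=|\PP(x;\tau+i\e)|\cos\theta(\tau)$, where
\[
\theta(\tau)=\sum_{l=1}^m\arg(\tau-\tau_l+i\e)
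\]
and each argument lies in $]0,\pi[$. The function $\theta$ decreases strictly
from $m\pi$ to $0$, and $|\theta'|\le m/\e$. So the equations
$\theta(\lambda_j)=(j-\frac12)\pi$, $1\le j\le m$, define $m$ real roots, with
\begin{equation}\label{E-mesh}
|\lambda_j-\lambda_l|\ge\pi\e/m,\qquad j\ne l.
\end{equation}
Being simple, they are smooth in~$x$.

Let $K=\cot\frac{\pi}{2m}$. At $\tau=\tau_j+K\e$ the terms of $\theta$ with
$l\ge j$ are at most $\frac\pi{2m}$. At $\tau=\tau_j-K\e$ those with $l\le j$
are at least $\pi-\frac\pi{2m}$. Hence
\[
\theta(\tau_j+K\e)\le(j-\tfrac12)\pi\le\theta(\tau_j-K\e),
\]
which gives~\eqref{E-near}. Finally, by \eqref{E-near} and~\eqref{E-CO},
\[
\e+|\lambda_j|+|\tau_l|\le C\bigl(\e+|\tau_j-\tau_l|\bigr)
 \le C\bigl(\e+|\lambda_j-\lambda_l|\bigr),
\]
and \eqref{E-gap} follows from~\eqref{E-mesh}.
\end{proof}

From now on $\e$ is so small that $|\lambda_j|<c$ on the base of~$\Delta$,
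for all~$j$.

\begin{Remark}
The use of the phase $\theta$ is the classical Hermite--Biehler argument.
For the effect of the map $p\mapsto p(\cdot+i\e)+p(\cdot-i\e)$ on the zeros
see de Bruijn~\cite{dB}; their simplicity and spacing are studied by
Katkova, Tyaglov and Vishnyakova~\cite{KTV}.
\end{Remark}

\section{The weights}

For $h>0$ and $0\le k\le m$ we set
\[
W(x,h):=\prod_{l=1}^m\bigl(h+|\tau_l(x)|\bigr),
\qquad
w_k(x):=\inf_{h\ge\e}\,h^{k-m}\,W(x,h).
\]
Like the $\lambda_j$, the weights $w_k$ depend on~$\e$. Clearly
\[
W(x,h)\ge h^m,\qquad w_0=1,\qquad w_k(x)\le W(x,1)\le C .
\]
As a guide, for $\e=0$ the weight $w_k$ would be comparable to the product of
the $k$ largest of the numbers $|\tau_l|$. So $w_k^2$ plays the part of the
function $\psi_k$ of \cite{ST1}, \cite{ST2}.

\begin{Lemma}\label{L-slow}
If $|y-x|\le h$, then $W(y,h)\le C\,W(x,h)$.
\end{Lemma}

\begin{proof}
Bron\v{s}te\u{\i}n's theorem (\cite{B}, see also \cite{W2}, \cite{PR}) states
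that, if a monic polynomial with coefficients in $\Ci(\R)$ has only real
roots, then its ordered roots are locally Lipschitz. Our $\tau_l$ are constant
for large $|x|$, hence Lipschitz on~$\R$. Therefore
$h+|\tau_l(y)|\le C\bigl(h+|\tau_l(x)|\bigr)$.
(See~\S7 for a proof without this theorem.)
\end{proof}

The next Lemma contains all that we need about the coefficients. Its proof
uses twice that the coefficients of a polynomial of degree $\le m$ are bounded
by a constant times its maximum modulus on a fixed interval.
We write $n^+=\max\{n,0\}$.

\begin{Lemma}\label{L-coeff}
Let $b=a_{k,\e}$ or $b=r_{d,k}$. Then, for every $q\ge0$,
\begin{equation}\label{E-coeff}
|\de_x^q b|\le C\,w_{(k-q)^+}\,.
\end{equation}
\end{Lemma}

\begin{proof}
For $q\ge k$ this says only that $\de_x^qb$ is bounded. For $q<k$ we argue by
induction on~$q$. Let $h\ge\e$.

\smallskip
\emph{The case $q=0$.} Up to sign, $a_{k,\e}$ is the $k$-th elementary
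symmetric function of the~$\lambda_l$. By~\eqref{E-near},
\[
h^{m-k}|a_{k,\e}|\le\prod_{l=1}^m\bigl(h+|\lambda_l|\bigr)\le C\,W(x,h),
\]
as required. Next let $1\le k\le d$ and $\GG=\de_\tau^{m-1-d}\PP$. The roots
of $\GG$ are real, so their distance from $ih$ is at least~$h$. Moreover $\GG$
is a sum of products obtained from $\prod_l(\tau-\tau_l)$ by deleting $m-1-d$
factors. Hence Hypothesis~\ref{H-C} gives
\[
|\RR_d(t,x;ih)|\le C\,h^{-1}|\GG(x;ih)|\le C\,h^{d-m}\,W(x,h).
\]
Since $W(x,sh)\le2^mW(x,h)$ for $1\le s\le2$, the polynomial
$s\mapsto\RR_d(t,x;ish)$ is bounded on $[1,2]$ by $Ch^{d-m}W(x,h)$. So are its
coefficients $r_{d,k}\,(ih)^{d-k}$, that is, $|r_{d,k}|\le Ch^{k-m}W(x,h)$.

\smallskip
\emph{From $q$ to $q+1<k$.} Put $g=\de_x^qb$ and $n=k-q\ge2$, and assume
$|g|\le Cw_n$. For $|s|\le1$, Taylor's formula, Lemma~\ref{L-slow} and the
inequality $W\ge h^m$ yield
\[
\Bigl|\,\sum_{\nu<n}\frac{h^\nu\,\de_x^\nu g(t,x)}{\nu!}\,s^\nu\Bigr|
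 \le|g(t,x+hs)|+Ch^n\le C\,h^{n-m}\,W(x,h).
\]
The coefficient of $s$ on the left is $h\,\de_xg$. Thus
$|\de_xg|\le Ch^{n-1-m}W(x,h)$ for all $h\ge\e$, which means
$|\de_xg|\le Cw_{n-1}$.
\end{proof}

\begin{Remark}
The inductive step is the usual argument for inequalities of Landau or
Glaeser~\cite{Gl} type. It takes the place of the interlacing lemmas
of~\cite[\S5]{ST2}. Hypothesis~\ref{H-C} has served only to get
$|r_{d,k}|\le Cw_k$. Levi conditions expressed in this way, by the size of the
single coefficients, appear in~\cite{GR} for time dependent equations, and
in~\cite[\S3]{Ga} for the principal part $\de_t^3-a(x)\de_t\de_x^2$.
\end{Remark}

We now compare the weights with the reduced polynomials of $\PP_\e$,
\[
\QQ_j(x;\tau,\xi):=\prod_{l\ne j}\bigl(\tau-\lambda_l(x)\,\xi\bigr),
\qquad j=1,\dots,m .
\]

\begin{Lemma}\label{L-Lagr}
For $1\le j\le m$ and $0\le k\le m-1$,
\begin{equation}\label{E-Lagr}
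w_k\,|\lambda_j|^{m-1-k}\le C\,|\QQ_j(x;\lambda_j)| .
\end{equation}
Moreover $|\lambda_j'(x)|\le C$.
\end{Lemma}

\begin{proof}
Take $h=\e+|\lambda_j|$. Then $h+|\tau_j|\le Ch$ by~\eqref{E-near}, and
$h+|\tau_l|\le C|\lambda_j-\lambda_l|$ for $l\ne j$ by~\eqref{E-gap}. Hence
\[
w_k\,|\lambda_j|^{m-1-k}\le h^{-1}\,W(x,h)
 \le C\prod_{l\ne j}|\lambda_j-\lambda_l| ,
\]
which is~\eqref{E-Lagr}. Differentiating $\PP_\e(x;\lambda_j(x))=0$ we find
\[
\lambda_j'\;\QQ_j(x;\lambda_j)=-\sum_{k=1}^m a_{k,\e}'\,\lambda_j^{m-k}.
\]
As $|a_{k,\e}'|\le Cw_{k-1}$ by Lemma~\ref{L-coeff}, the right-hand side is
at most $C|\QQ_j(x;\lambda_j)|$ in modulus, by~\eqref{E-Lagr}.
\end{proof}

\section{Reduction to a diagonal system}

For $u\in\Ci(\Delta)$ consider the characteristic variables
\[
v_j:=\QQ_j(x;\de_t,\de_x)\,u,\qquad j=1,\dots,m .
\]
These unknowns are classical: $\sum_j|v_j|^2$ is the quadratic form of
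Jannelli's symmetrizer for~$\PP_\e$ (see \cite{J}, and also \cite{P}).
Here we follow each of them along its own characteristic. The identities
\[
(\tau-\lambda_j\xi)\,\QQ_j=\PP_\e,
\qquad
\de_x\QQ_j
 =-\sum_{l\ne j}\lambda_l'\,\xi\prod_{n\ne j,l}(\tau-\lambda_n\xi)
 =-\sum_{l\ne j}\lambda_l'\,\frac{\QQ_j-\QQ_l}{\lambda_j-\lambda_l}
\]
give the system
\begin{equation}\label{E-system}
(\de_t-\lambda_j\de_x)\,v_j
 =\PP_\e u+\sum_{l\ne j}
   \frac{\lambda_j\,\lambda_l'}{\lambda_j-\lambda_l}\,(v_j-v_l).
\end{equation}
The heart of the proof is that, by \eqref{E-gap} and Lemma~\ref{L-Lagr},
\emph{the coefficients in the last sum are bounded uniformly in~$\e$.}

\begin{Notations}
For $0\le t\le t_0$, let $\|g\|_t$ be the supremum of $|g(s,x)|$ over the
points $(s,x)\in\Delta$ with $s\le t$. We put
\[
E(t,u):=\sum_{p+k\le m-1}\bigl\|w_k\,\de_t^p\de_x^ku\bigr\|_t\,,
\qquad
D_n(u):=\sum_{\nu\le n}\ \sum_{p+k\le m-1}
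          \bigl\|\de_t^p\de_x^{k+\nu}u\bigr\|_0\,.
\]
Note that $D_n(u)$ depends only on the Cauchy data of~$u$.
\end{Notations}

\begin{Proposition}\label{P-basic}
For all $u\in\Ci(\Delta)$ and $0\le t\le t_0$,
\begin{equation}\label{E-basic}
E(t,u)\le C\,\Bigl\{D_0(u)+\int_0^t\|\PP_\e u\|_s\,ds\Bigr\}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $V(t)=\max_j\|v_j\|_t$, so that $V(0)\le CD_0(u)$. Since $|\lambda_j|<c$
in~$\Delta$, the curve $\dot x=-\lambda_j(x)$, followed backwards from a point
of $\Delta$, stays in $\Delta$ until it meets the base. Integrating
\eqref{E-system} along these curves we get
\[
V(t)\le V(0)+\int_0^t\bigl\{\|\PP_\e u\|_s+C\,V(s)\bigr\}\,ds .
\]
By Gr\"onwall's Lemma, $V(t)$ is bounded by the right-hand side
of~\eqref{E-basic}.

Lagrange interpolation of $\tau^{m-1-k}$ at the nodes $\lambda_j$ gives, after
homogenization,
\[
\de_t^{m-1-k}\de_x^k u
 =\sum_{j=1}^m\frac{\lambda_j^{m-1-k}}{\QQ_j(x;\lambda_j)}\;v_j\,,
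\qquad 0\le k\le m-1 .
\]
By~\eqref{E-Lagr}, the terms of $E(t,u)$ with $p+k=m-1$ are then at most
$CV(t)$. The other terms follow by successive integrations in $t$, because
$w_k$ is bounded and depends only on~$x$:
\[
\|w_k\,\de_t^p\de_x^ku\|_t
 \le C\,D_0(u)+t_0\,\|w_k\,\de_t^{p+1}\de_x^ku\|_t\,,
\qquad p+k<m-1 .\qedhere
\]
\end{proof}

\section{Estimate of the derivatives}

The lower order terms, and the terms produced by differentiating the equation,
are absorbed in a single step.

\begin{Proposition}\label{P-high}
For every $n\ge0$ and all $u\in\Ci(\Delta)$,
\begin{equation}\label{E-high}
\sum_{p\le m-1}\ \sum_{\nu\le n}\|\de_t^p\de_x^\nu u\|_{t_0}
 \le C\,\Bigl\{D_n(u)+\sum_{\nu\le n}\|\de_x^\nu\LL_\e u\|_{t_0}\Bigr\}.
\end{equation}
\end{Proposition}

\begin{proof}
Put $E_n(t)=\sum_{\nu\le n}E(t,\de_x^\nu u)$, and let $\nu\le n$. By Leibniz'
rule, the difference $\PP_\e\de_x^\nu u-\de_x^\nu\LL_\e u$ is a linear
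combination, with numerical coefficients, of terms
\begin{equation}\label{E-term}
(\de_x^qb)\;\de_t^p\,\de_x^{k+\nu-q}u,\qquad 0\le q\le\nu,
\end{equation}
of two kinds:
\begin{itemize}
\item $b=r_{d,k}$, with $p+k=d\le m-1$;
\item $b=a_{k,\e}$, with $p+k=m$, $k\ge1$ and $q\ge1$.
\end{itemize}
Set $k'=(k-q)^+$ and $\nu'=\nu-(q-k)^+$. Then $k+\nu-q=k'+\nu'$ and
$0\le\nu'\le n$, and in both cases $p+k'\le m-1$. By Lemma~\ref{L-coeff}, the
modulus of \eqref{E-term} is at most
$C\,w_{k'}\,|\de_t^p\de_x^{k'}(\de_x^{\nu'}u)|$, and this is one of the
quantities controlled by~$E_n$. Hence
\[
\|\PP_\e\de_x^\nu u\|_s\le\|\de_x^\nu\LL_\e u\|_{t_0}+C\,E_n(s).
\]
Applying Proposition~\ref{P-basic} to each $\de_x^\nu u$ and summing, we obtain
\[
E_n(t)\le C\,\Bigl\{D_n(u)+\sum_{\nu\le n}\|\de_x^\nu\LL_\e u\|_{t_0}
   +\int_0^tE_n(s)\,ds\Bigr\}.
\]
Gr\"onwall's Lemma removes the integral. Since $w_0=1$, the left-hand side of
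\eqref{E-high} does not exceed $E_n(t_0)$.
\end{proof}

\section{Existence and uniqueness}

We recall the classical theorem on strictly hyperbolic equations
(\cite[Chapter~V]{CH}, \cite[\S23.2]{H}). Consider an operator
$\de_t^m+\cdots$ of order $m$ on $[0,t_0]\times\R$, whose coefficients are
bounded together with each of their derivatives, and whose characteristic
roots are real and uniformly separated. Then the Cauchy Problem with smooth,
compactly supported $f$ and $\varphi_j$ has a solution in
$\Ci([0,t_0]\times\R)$.

\begin{Proposition}\label{P-triangle}
Let $\Delta$ be an admissible triangle, let $f$ be smooth near $\Delta$, and
let the $\varphi_j$ be smooth near its base. Then
\eqref{E-eq}-\eqref{E-data} has exactly one solution in $\Ci(\Delta)$.
\end{Proposition}

\begin{proof}
Letting $\e\to0$ with $u$ fixed, we see that \eqref{E-high} also holds with
$\LL$ in place of~$\LL_\e$. This gives the uniqueness, and also the continuous
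dependence on the data.

For the existence, cut off $f$ and the $\varphi_j$ away from~$\Delta$. By
Lemma~\ref{L-roots} the classical theorem applies to $\LL_\e$, and provides a
smooth solution $u_\e$ of $\LL_\e u_\e=f$ with data~\eqref{E-data}. For
$u=u_\e$ the right-hand side of \eqref{E-high} does not depend on~$\e$. Hence
each $\de_t^p\de_x^\nu u_\e$ with $p\le m-1$ is bounded on $\Delta$, uniformly
in~$\e$. The equation expresses $\de_t^mu_\e$ through $f$ and such derivatives,
so the same is true for every $p$, by induction. By the Ascoli--Arzel\`a
theorem, $u_\e$ converges in $\Ci(\Delta)$ along some sequence $\e\to0$, and
the limit solves \eqref{E-eq}-\eqref{E-data}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-1}}]
Proposition~\ref{P-triangle} involves the coefficients only on $\Delta$, so it
holds for the original operator. Given $\cI$, let $\cI'$ be the union of the
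interiors, relative to~$\cS$, of all the admissible triangles contained
in~$\cI$. The roots are locally bounded, so each point of $\cI\cap\cS_0$ is the
midpoint of the base of such a triangle. Thus $\cI'\cap\cS_0=\cI\cap\cS_0$.

Each of these triangles carries a unique solution. Suppose that a point with
$t>0$ belongs to two of them, with parameters $c_1$ and~$c_2$. The triangle
with apex at this point and parameter $\min\{c_1,c_2\}$ lies in both and is
admissible, so the two solutions agree on it. The solutions therefore patch
together into a solution $u\in\Ci(\cI')$. It is the only one, since every point
of $\cI'$ with $t>0$ is the apex of an admissible triangle contained in~$\cI'$.

If the $a_k$ are bounded on $\R$, so are the $\tau_j$, and all the triangles
with $c>\sup_{j,x}|\tau_j(x)|$ are admissible. Their interiors cover $\cS$,
hence $\cI=\cS$ gives $\cI'=\cS$.
\end{proof}

\section{A direct proof of Lemma \ref{L-slow}}

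The proof of Theorem~\ref{T-1} is complete. Here we show that it can be made
independent of Bron\v{s}te\u{\i}n's theorem. We evaluate a Taylor polynomial in
$x$ at complex points and count zeros, an idea taken from
Wakabayashi~\cite{W2} and from the theory of microhyperbolic functions
\cite[\S8.7]{H}.

\begin{proof}[Second proof of Lemma~\ref{L-slow}]
For $h\ge1/2$ we have $W(y,h)\le Ch^m\le CW(x,h)$, since the roots are bounded.
Fix $x$ and $0<h<1/2$. As $|\PP(x;ih)|\le W(x,h)\le2^{m/2}|\PP(x;ih)|$, we have
to show that $|\PP(y;ih)|\le C|\PP(x;ih)|$ for $|y-x|\le h$. Let
\[
F(z,\tau):=\sum_{n<2m}\de_x^n\PP(x;\tau)\,\frac{z^n}{n!}\,.
\]
For complex $\tau$ with $|\tau|\le3$,
\begin{align}
|F(z,\tau)-\PP(x;\tau)|&\le C\,|z| &&\text{if } z\in\C,\ |z|\le1,
 \label{E-F1}\\
|F(z,\tau)-\PP(x+z;\tau)|&\le C\,z^{2m} &&\text{if } z\in\R .
 \label{E-F2}
\end{align}
Moreover $|\PP(y;\tau)|\ge|\Im\tau|^m$ for every real $y$, by
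Hypothesis~\ref{H-A}.

Let $0<\delta\le1/2$, and let $\alpha,\beta$ be real with
$\alpha^2+\beta^2\le\delta^2$. On the rectangle
$\Omega=\{\zeta=\sigma+i\eta:\ |\sigma|\le1,\ 0\le\eta\le1/2\}$ consider the
polynomials
\[
z(\zeta)=\alpha h+\beta\zeta,\qquad
\tau(\zeta)=\zeta+i(\zeta^2+h^2),\qquad
g(\zeta)=F\bigl(z(\zeta),\tau(\zeta)\bigr).
\]
There we have
\[
|z|^2\le\delta^2\bigl(h^2+|\zeta|^2\bigr),\qquad |\tau|\le3,\qquad
\Im\tau=\eta-\eta^2+\sigma^2+h^2>0 .
\]
On the real side of $\Omega$, $z$ is real and $z^2\le\delta^2\Im\tau$, so
\eqref{E-F2} gives $|g|\ge(1-C\delta^{2m})(\Im\tau)^m$. On the other three
sides $\Im\tau\ge1/4$, so \eqref{E-F1} gives $|g|\ge4^{-m}-C\delta$. We can
thus fix $\delta$, independent of $x$ and $h$, so that $g$ never vanishes
on~$\de\Omega$.

By the argument principle, the number of zeros of $g$ in $\Omega$ is then
independent of $(\alpha,\beta)$. For $\alpha=\beta=0$ there are none, because
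$g=\PP(x;\tau(\zeta))$ and $\Im\tau>0$. In particular, for all $(\alpha,\beta)$,
\[
F\bigl((\alpha+i\beta)h,\,ih\bigr)=g(ih)\ne0 .
\]
So the zeros $z_\nu$ of the polynomial $F(\,\cdot\,,ih)$, whose number is less
than $2m$, satisfy $|z_\nu|>\delta h$. For $|y-x|\le h$ it follows that
\[
|F(y-x,ih)|=|\PP(x;ih)|\,\prod_\nu\Bigl|1-\frac{y-x}{z_\nu}\Bigr|
 \le\Bigl(1+\frac1\delta\Bigr)^{2m}|\PP(x;ih)| .
\]
We conclude by~\eqref{E-F2}, since $h^{2m}\le h^m\le|\PP(x;ih)|$.
\end{proof}

\begin{thebibliography}{KTV}

\bibitem[B]{B}
M.~D. Bron\v{s}te\u{\i}n,
\emph{Smoothness of roots of polynomials depending on parameters},
Siberian Math. J. \textbf{20} (1980), 347--352.

\bibitem[dB]{dB}
N.~G. de Bruijn,
\emph{The roots of trigonometric integrals},
Duke Math. J. \textbf{17} (1950), 197--226.

\bibitem[CO]{CO}
F.~Colombini and N.~Orr\`u,
\emph{Well-posedness in $\Ci$ for some weakly hyperbolic equations},
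J. Math. Kyoto Univ. \textbf{39} (1999), 399--420.

\bibitem[CH]{CH}
R.~Courant and D.~Hilbert,
Methods of Mathematical Physics, Vol.~II,
Interscience, New York, 1962.

\bibitem[D]{D}
J.~L. Dunn,
\emph{A sufficient condition for hyperbolicity of partial differential
operators with constant coefficient principal part},
Trans. Amer. Math. Soc. \textbf{201} (1975), 315--327.

\bibitem[Ga]{Ga}
C.~Garetto,
\emph{On higher order hyperbolic equations with space-dependent coefficients:
$C^\infty$ well-posedness and Levi conditions},
arXiv:2206.09377.

\bibitem[GR]{GR}
C.~Garetto and M.~Ruzhansky,
\emph{Weakly hyperbolic equations with non-analytic coefficients and lower
order terms},
Math. Ann. \textbf{357} (2013), 401--440.

\bibitem[Gl]{Gl}
G.~Glaeser,
\emph{Racine carr\'ee d'une fonction diff\'erentiable},
Ann. Inst. Fourier \textbf{13} (1963), 203--210.

\bibitem[H]{H}
L.~H\"ormander,
The Analysis of Linear Partial Differential Operators, Vols.~I and~III,
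Springer-Verlag, Berlin, 1983 and 1985.

\bibitem[J]{J}
E.~Jannelli,
\emph{On the symmetrization of the principal symbol of hyperbolic equations},
Comm. Partial Differential Equations \textbf{14} (1989), 1617--1634.

\bibitem[KTV]{KTV}
O.~Katkova, M.~Tyaglov and A.~Vishnyakova,
\emph{Linear finite difference operators with constant coefficients and
distribution of zeros of polynomials},
arXiv:1807.01926; see also arXiv:1901.06398.

\bibitem[N]{N}
W.~Nuij,
\emph{A note on hyperbolic polynomials},
Math. Scand. \textbf{23} (1968), 69--72.

\bibitem[PR]{PR}
A.~Parusi\'nski and A.~Rainer,
\emph{A new proof of Bronshtein's theorem},
arXiv:1309.2150.

\bibitem[P]{P}
G.~Peyser,
\emph{Energy inequalities for hyperbolic equations in several variables with
multiple characteristics and constant coefficients},
Trans. Amer. Math. Soc. \textbf{108} (1963), 478--490.

\bibitem[ST1]{ST1}
S.~Spagnolo and G.~Taglialatela,
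\emph{Homogeneous hyperbolic equations with coefficients depending on one
space variable},
J. Hyperbolic Differ. Equ. \textbf{4} (2007), 533--553.

\bibitem[ST2]{ST2}
S.~Spagnolo and G.~Taglialatela,
\emph{The Cauchy problem for properly hyperbolic equations in one space
variable},
J. Hyperbolic Differ. Equ. \textbf{19} (2022),
doi:10.1142/S0219891622500138; arXiv:2110.03767.
Section numbers refer to the arXiv version.

\bibitem[W1]{W1}
S.~Wakabayashi,
\emph{The Cauchy problem for operators with constant coefficient hyperbolic
principal part and propagation of singularities},
Japan. J. Math. \textbf{6} (1980), 179--228.

\bibitem[W2]{W2}
S.~Wakabayashi,
\emph{Remarks on hyperbolic polynomials},
Tsukuba J. Math. \textbf{10} (1986), 17--28.

\end{thebibliography}
\end{document}
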